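\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{D}[Th]{Definition}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\bx}{\qquad$\Box$\medskip}

\title{On the Number of Pulses in Dynamical Decoupling of High Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dynamical decoupling protects qubits from their environment by a sequence of
Pauli pulses. Dephasing of a qubit can be cancelled to order $N$ by $N$ pulses.
For general noise the best known construction, due to West, Fong and Lidar,
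uses about $N^2$ pulses, and it has been an open problem whether this growth
can be reduced. We show that it cannot. More generally, decoupling $q$ qubits
to order $N$ in time and to order $M\leq N$ in the coupling requires at least
$c\,4^qNM$ pulses, where $c>0$ is an absolute constant.
\end{abstract}

\section{Introduction.}
Let $G\cong\Z_2^{2q}$ be the group of Pauli operators on $q$ qubits modulo
scalars, written multiplicatively. To each character $\chi:G\to\{\pm1\}$
corresponds a unique tensor product $\sigma_\chi$ of Pauli matrices such that
$P^{-1}\sigma_\chi P=\chi(P)\sigma_\chi$ for all $P\in G$. A {\em pulse
sequence of length $n$} is a function $g:[0,1]\to G$ which is constant on the
intervals of a partition
$$
0=t_0<t_1<\dots<t_n=1
$$
and takes different values on adjacent intervals. Its value $g(t)$ is the
product of the pulses applied before the time $t$. We set
$f_\chi:=\chi\circ g$.

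Suppose that the qubits interact with a bath during a time $T$. In the frame
moving with the pulses their joint evolution is governed by the equation
\begin{equation}\label{ode}
\frac{dU}{dt}=-iT\Big(1\otimes E_1+
J\sum_{\chi\neq1}f_\chi(t)\,\sigma_\chi\otimes E_\chi\Big)U,\qquad U(0)=1 .
\end{equation}
Here $J$ is the coupling constant and the $E_\chi$ are unknown Hermitian
matrices of arbitrary size. The sequence $g$ has {\em order $N$} if, for every
choice of these matrices, the operator $U(1)$ acts trivially on the qubits up
to an error $O(T^{N+1})$. Let $\nu_q(N)$ be the least length of such a
sequence. The basic optimization problem of dynamical decoupling is {\em to
find the rate of growth of $\nu_q(N)$}. For one qubit this rate has been known
since 2010--2011 to lie between $N$ and $N^2$. We prove that it is $N^2$.

\section{Formulation of Main Results.}
{\bf 2.1. Order Conditions.} For a word $\chi_1\dots\chi_k$ in the characters
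of $G$ consider the iterated integral
$$
I_{\chi_1,\dots,\chi_k}(t):=\int_{0<s_1<\dots<s_k<t}
f_{\chi_1}(s_1)\cdots f_{\chi_k}(s_k)\,ds_1\cdots ds_k ,
$$
equal to $1$ for the empty word.

\begin{D}\label{order}
Let $1\leq M\leq N$. A pulse sequence has order $(N,M)$ if
$I_{\chi_1,\dots,\chi_k}(1)=0$ whenever $k\leq N$, at most $M$ of the
characters $\chi_j$ are nontrivial, and $\chi_1\cdots\chi_k\neq1$.
\end{D}

In the Picard expansion of $U(1)$ this integral multiplies
$\sigma_{\chi_k}\cdots\sigma_{\chi_1}\otimes E_{\chi_k}\cdots E_{\chi_1}$. The
first factor is a nonzero multiple of $\sigma_{\chi_1\cdots\chi_k}$, and no
nonzero noncommutative polynomial vanishes on Hermitian matrices of all sizes.
So order $(N,M)$ means exactly that the coefficients of $T^kJ^j$, $k\leq N$,
$j\leq M$, act trivially on the qubits for every bath. In particular, order $N$
is the same as order $(N,N)$.

\sub{2.2. Known Sequences.} Khodjasteh and Lidar [KhL] obtained sequences of
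every order by concatenation; their length is exponential in $N$. For pure
dephasing of a qubit, where $G$ is replaced by $\Z_2$, Uhrig [U] found that $N$
pulses suffice, and Yang and Liu [YL] proved this for an arbitrary bath. By
nesting two Uhrig sequences, West, Fong and Lidar [WFL] constructed a sequence
of length $(N+1)^2$ for general noise on a qubit, and gave evidence that it is
nearly optimal. Its order was established, and the construction was extended to
several qubits, in [WL], [KL], [JI]. These papers give
\begin{equation}\label{upper}
\nu_q(N)\leq (N+1)^{2q}.
\end{equation}
Counting equations does not yield a lower bound: the $N$ parameters of the
Uhrig sequence satisfy exponentially many conditions.

\sub{2.3. Moments.} For $M=1$ Definition \ref{order} reduces to the vanishing of
the {\em moments}
$$
\int_0^1t^jf_\chi(t)\,dt,\qquad 0\leq j<N,\quad \chi\neq1 .
$$
If they vanish, then for each $a\in G$ the function ${\bf 1}_{\{g=a\}}-4^{-q}$
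is orthogonal to the polynomials of degree less than $N$, and so changes sign
at least $N$ times. Thus $g$ equals $a$ on at least $N/2$ intervals, and
\begin{equation}\label{linear}
n\geq 4^qN/2 .
\end{equation}
To our knowledge, no lower bound superlinear in $N$ has been proved for
$\nu_q(N)$. These moments alone cannot give one, since Kim and Marvian [KM]
showed that all of them can be cancelled by $(4^q-1)N$ pulses.

Our approach comes from the work of Brudnyi [Br] on the center problem. He
proved that moments determine all iterated integrals for paths which lie on
complex curves with normalization $\mathbb C$ or $\mathbb C^*$ and lift to the
normalization. The reason is that the fundamental group of the normalization is
cyclic, so that it is detected by moments. We use no theorem of [Br], but we
follow this scheme. For a short sequence the algebra of iterated integrals
grows slowly, like the coordinate ring of a curve. Cutting $[0,1]$ at the
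pulses plays the part of the normalization (section 3). The local translations
of the cut sequence generate a cyclic subgroup of $G$, and some nontrivial
character is trivial on this subgroup (section 4). That character produces a
weighted moment which cannot vanish (section 5).

\sub{2.4. Main Results.}

\begin{Th}\label{main}
Every pulse sequence of order $(N,M)$ on $q\geq1$ qubits has length
$$
n\geq 2^{-41}\cdot4^qNM .
$$
\end{Th}

Taking $M=N$ and using (\ref{upper}) we obtain

\begin{C}\label{qubit}
For all $N\geq1$,
$$
2^{-39}N^2\leq\nu_1(N)\leq(N+1)^2 .
$$
Thus the West--Fong--Lidar sequence is optimal up to a constant factor.
\end{C}

\begin{R}
{\rm (1) Nothing is assumed about the times $t_i$ or the pattern of the pulses.
We have not tried to optimize the constant, and the theorem says nothing new
for small $N$.\\
(2) The theorem shows that the linear pulse count of [KM] cannot persist when
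the order in the coupling grows with $N$.\\
(3) For $q\geq2$ we get $\nu_q(N)\geq2^{-41}4^qN^2$. We do not decide whether
the exponent $2q$ in (\ref{upper}) is sharp in this case. Pulses outside the
Pauli group are not considered.}
\end{R}

\section{The Algebra of Iterated Integrals.}
{\bf 3.1. Auxiliary Results.} Let $W$ be a subspace of a finite-dimensional
real vector space, and let $A$ be a linear operator on that space. The {\em
defect} $\delta(A)$ is the codimension in $W$ of $\{u\in W: Au\in W\}$. If
$W'\subset W$ has codimension $c$, then
\begin{equation}\label{codim}
{\rm codim}_W\{u\in W: Au\in W'\}\leq\delta(A)+c .
\end{equation}
Both $\delta(A+B)$ and $\delta(AB)$ are at most $\delta(A)+\delta(B)$. Also,
$\delta(A)\leq{\rm rank}\,A$.

The next lemma is a version of known results on almost invariant subspaces, see
[W], [KP]. We include the usual submodularity argument.

\begin{Lm}\label{group}
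Let $\Gamma$ be a finite group of invertible operators with
$\delta(\gamma)\leq c$ for all $\gamma\in\Gamma$. Then $\delta(A)\leq2c$ for
every $A$ in the linear span of $\Gamma$.
\end{Lm}
\pf For subspaces $V,V'$ put
$$
\rho(V,V'):=\dim(V+V')-\dim(V\cap V')=2\dim(V+V')-\dim V-\dim V',
$$
and let $\Phi(V):=\sum_{\gamma}\rho(V,\gamma W)$. The second expression for
$\rho$ shows that
$$
\Phi(V+V')+\Phi(V\cap V')\leq\Phi(V)+\Phi(V').
$$
So a sum of minimizers of $\Phi$ is a minimizer, and there is a largest
minimizer $V$. It is $\Gamma$-invariant. Hence
$|\Gamma|\rho(V,W)=\Phi(V)\leq\Phi(W)\leq2c|\Gamma|$. Since $AV\subset V$, the
space $\{u\in V\cap W: Au\in V\cap W\}$ has codimension at most $\rho(V,W)$ in
$W$. \bx

\sub{3.2. The Filtration.} From now on $g$ has order $(N,M)$, and
$\theta:=\lfloor N/M\rfloor$. Let $\A_m$ be the real span of the piecewise
polynomial functions
$$
f_{\chi_1\cdots\chi_k}(t)\,I_{\chi_1,\dots,\chi_k}(t),
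$$
where $k\leq\theta m$ and at most $m$ of the $\chi_j$ are nontrivial. By $F'$
we denote the derivative of $F$ inside the intervals, and we set
$$
(Q_\chi F)(t):=f_\chi(t)\int_0^tf_\chi(s)F(s)\,ds .
$$
Thus $(Q_\chi F)'=F$, and $f_\chi Q_\chi F$ is continuous.

\begin{Lm}\label{alg}
{\rm (a)} $\A_m\A_{m'}\subset\A_{m+m'}$, and $t^j\in\A_m$ for
$j\leq\theta m$.\\
{\rm (b)} If $F\in\A_m$, then $F'\in\A_m$ and $Q_\chi F\in\A_{m+1}$.\\
{\rm (c)} If $F\in\A_{M-1}$ and $\chi\neq1$, then $\int_0^1f_\chi F\,dt=0$.
\end{Lm}
\pf The product of two iterated integrals is the sum of the iterated integrals
over the shuffles of the two words [R], and the word of $j$ trivial characters
gives $t^j/j!$. This proves (a). Let $F$ correspond to the word
$\chi_1\dots\chi_k$. Differentiation deletes the last letter. Integration of
$f_\chi F$ appends the letter $\chi\chi_1\cdots\chi_k$, after which the product
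of all letters is $\chi$. This proves (b) and, by Definition \ref{order},
also (c). \bx

Let $\K_m:=\{F\in\A_m: F'=0\}$ and $d_m:=\dim\K_m$. Note that $1\in\K_m$. By (a)
and (c), for $2m<M$ the $4^q$ spaces $f_\chi\K_m$ are mutually orthogonal in
$L^2[0,1]$. They consist of step functions on $n$ intervals. Therefore
\begin{equation}\label{orth}
n\geq4^qd_m\qquad\mbox{if }\ 2m<M .
\end{equation}
Our aim is to show that $d_m$ grows at least like $\theta m^2$. {\em Until
section 5.3 we assume that $q=1$}, so that $G\cong\Z_2^2$.

\sub{3.3. Ends of Intervals.} We identify the $2n$ ends of the intervals with
$X:=\Z/2n\Z$. For $0\leq i<n$, the left end of the $i$-th interval
$(t_i,t_{i+1})$ is $i$, and its right end is $-1-i$. A piecewise polynomial
function defines a function on $X$ by its one-sided limits, and so does $g$. We
keep the same letters for these functions. Put $\epsilon:=1$ at left ends and
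$\epsilon:=-1$ at right ends. Let $\W_m\subset\RR^X$ be the image of $\A_m$,
and let $h_m:=\dim\W_m$. A function which is affine on each interval is
determined by its image in $\RR^X$, so we may regard $\K_m$ as a subspace
of $\W_m$.

Applying Lemma \ref{alg}(c) to $F'$ we get the moment identity
\begin{equation}\label{moment}
\sum_{x\in X}\epsilon(x)f_\chi(x)F(x)=0,\qquad F\in\W_{M-1},\quad\chi\neq1 .
\end{equation}
By (\ref{linear}) the function $t$ takes more than $N$ values on $X$, whence
\begin{equation}\label{base}
h_m\geq\theta m\qquad\mbox{for }\ m\leq M .
\end{equation}

We regard functions on $X$ also as multiplication operators on $\RR^X$, and
define
$$
(\alpha u)(x):=u(-1-x),\qquad
(B_\chi u)(x):=f_\chi(x)f_\chi(-x)\,u(-x).
$$
The involution $\alpha$ exchanges the two ends of each interval. The involution
$B_\chi$ exchanges, with a sign, the two ends meeting at each pulse. It fixes
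the image of every function $Q_\chi F$. Since $g(-1-x)=g(x)$, the operator
$S_\chi:=\alpha B_\chi$ is given by
$$
(S_\chi u)(x)=\chi\big(g(x)g(x+1)\big)\,u(x+1).
$$
In particular, $S:=S_1$ is the shift.

For $0<i<n$ the functions supported on $\{i,-i\}$ form the sum of two lines,
the even one and the odd one. We call these the {\em pulse lines}. Their direct
sum is the space of functions vanishing at $0$ and $n$. Since $g(i)\neq g(-i)$,
we have:
\begin{itemize}
\item[$(*)$] on each pulse line two of the four operators $B_\chi$ equal $1$,
and the other two equal $-1$.
\end{itemize}

\begin{Lm}\label{half}
$h_m\leq2d_{m+1}+2$.
\end{Lm}
\pf If $F\in\A_m$, then $F-Q_\chi F'\in\K_{m+1}$. Therefore
$(1-B_\chi)\W_m\subset(1-B_\chi)\K_{m+1}$. Choose four distinct real numbers
$\lambda_\chi$ and consider the map
$$
(u,v)\mapsto\big((1-B_\chi)(u+\lambda_\chi v)\big)_\chi,\qquad u,v\in\W_m .
$$
Its rank is at most $4d_{m+1}$. By $(*)$, a pair in its kernel has zero
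components on all pulse lines, and so is supported on $\{0,n\}$. Hence
$2h_m\leq4d_{m+1}+4$. \bx

\sub{3.4. Almost Invariance.} Fix $m\geq2$ and put
\begin{equation}\label{he}
W:=\W_m,\qquad h:=h_m,\qquad e:=h_{m+1}-h_{m-2}+2 .
\end{equation}
Defects are taken with respect to $W$. Let $\tau(x):=t(-1-x)-t(x)$. This is
$\epsilon(x)$ times the length of the interval of $x$.

\begin{D}
The profile of radius $R$ at $x\in X$ is the function
$$
w(j):=g(x)g(x+j),\qquad |j|\leq R .
$$
\end{D}

\begin{Proposition}\label{defects}
{\rm (a)} $\delta(\tau)\leq10e$ and $\delta(S_\chi^{\pm1})\leq12e$.\\
{\rm (b)} If $\phi(x)$ depends only on the profile of radius $R$ at $x$, then
$\delta(\phi)\leq96Re$.
\end{Proposition}
\pf (a) We have $\delta(t)\leq e$, because $W+tW\subset\W_{m+1}$. By Lemma
\ref{half},
$$
2d_{m-1}\geq h_{m-2}-2\geq h-e .
$$
The subspace $\K_{m-1}\oplus t\K_{m-1}$ of $W$ has dimension $2d_{m-1}$. The
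divided difference $\partial:=\tau^{-1}(\alpha-1)$ maps it into $\K_{m-1}$, so
$\delta(\partial)\leq e$. The operator identities
$$
\alpha=\partial\, t-t\,\partial,\qquad \tau=\alpha\, t\,\alpha-t
$$
now give $\delta(\alpha)\leq4e$ and $\delta(\tau)\leq10e$.

Let $V_\chi$ be the space of those $F\in W$ which are fixed by $B_\chi$ and
vanish at $0$ and $n$. The space $Q_\chi\K_{m-1}\subset W$ has dimension
$d_{m-1}$, and its elements are fixed by $B_\chi$ and vanish at $0$. Thus
$\dim V_\chi\geq d_{m-1}-1$. It follows that
$$
Z:=\Big\{(F_\chi)\in\bigoplus_\chi V_\chi\ :\ \sum_\chi F_\chi=0\Big\}
$$
has dimension at least $4d_{m-1}-4-h\geq h-2e-4\geq h-4e$.

For distinct real numbers $\lambda_\chi$ put
$A_\lambda:=\frac12\sum_\chi\lambda_\chi(1+B_\chi)$. Let $(F_\chi)\in Z$ and
$v:=\sum\lambda_\chi F_\chi\in W$. By $(*)$, on a given pulse line only two
functions $F_\chi,F_\psi$ can have nonzero components, and these components are
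opposite, say $z$ and $-z$. On that line $v$ has the component
$(\lambda_\chi-\lambda_\psi)z$, and $A_\lambda$ equals
$\lambda_\chi+\lambda_\psi$. So the map $(F_\chi)\mapsto v$ is injective on
$Z$, and
$$
A_\lambda v=\sum_\chi\lambda_\chi^2F_\chi\in W .
$$
Hence $\delta(A_\lambda)\leq4e$. Subtracting two such operators which differ in
only one $\lambda_\chi$, we get $\delta(B_\chi)\leq8e$. Since
$S_\chi=\alpha B_\chi$ and $S_\chi^{-1}=B_\chi\alpha$, part (a) follows.

(b) The operator $S^{-R}S_{\chi_{-R}}\cdots S_{\chi_{R-1}}S^{-R}$ has defect at
most $48Re$. It is the multiplication by
$$
\prod_{j=-R}^{R-1}\chi_j\big(g(x+j)g(x+j+1)\big).
$$
As the $\chi_j$ vary, these functions form a finite group. Their span consists
of all functions of the profile, because the characters of $G^{2R}$ span the
functions on $G^{2R}$. It remains to apply Lemma \ref{group}. \bx

\section{Local Symmetries.}
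This section does not use the order conditions. Fix an integer $\ell\geq1$. Two
ends are called {\em $a$-close} if the numbers of their intervals differ by at
most $a$.

\begin{Lm}\label{cyclic}
For every profile $w$ of radius $L\geq24\ell$ there are $\chi\neq1$ and
$\kappa\in\{0,1\}$ such that $\epsilon^\kappa f_\chi$ takes equal values at any
two $4\ell$-close ends with profile $w$.
\end{Lm}
\pf Put $a:=4\ell$ and consider the word $c_i:=w(i)w(i+1)$, $0\leq i<4a$. Let
$p_0$ be its least period. Since $G$ is not cyclic, there is a character
$\chi\neq1$ with $\chi(w(p_0))=1$. By the Fine--Wilf theorem [FW], a word of
length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. So
each period $p\leq2a$ of our word is a multiple of $p_0$. As
$w(p)=c_0\cdots c_{p-1}$, we obtain
\begin{equation}\label{period}
\chi(w(p))=1\quad\mbox{for every period }p\leq2a .
\end{equation}

Let $x\neq y$ be $a$-close ends with profile $w$. There are two cases.

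{\bf (A)} $\epsilon(x)=\epsilon(y)$. We may assume that $y=x+j$ with
$0<j\leq a$. Then $g(x)g(y)=w(j)$, and $w(j+i)=w(j)w(i)$ for $|i|\leq L-a$.
Thus $j$ is a period, and $f_\chi(x)=f_\chi(y)$ by (\ref{period}).

{\bf (B)} $\epsilon(x)=-\epsilon(y)$. Now $y=-1-x-j$ with $|j|\leq a$, and
$g(y+i)=g(x+j-i)$. Hence $g(x)g(y)=w(j)$, and
$$
w(j-i)=w(j)w(i)\qquad\mbox{for }|i|\leq L-a .
$$
Suppose that two such pairs give numbers $j<j'$. Combining their identities we
get
$$
w(j'-j+i)=w(j')w(j)w(i)\qquad\mbox{for }|i|\leq L-2a .
$$
Since $L-2a\geq4a$, the number $j'-j$ is a period, and $w(j'-j)=w(j')w(j)$. By
(\ref{period}), $\chi(w(j))=\chi(w(j'))$. So $f_\chi(x)f_\chi(y)$ has the same
value $(-1)^\kappa$ for all pairs of type (B). If there are no such pairs, take
$\kappa=0$. \bx

Next we extend these signs to a fixed proportion of the ends. We select
profiles by a random order, a device familiar from string algorithms [SWA]. The
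$i$-th interval and its ends are called {\em inner} if $3\ell\leq i<n-3\ell$.
At most $12\ell$ ends are not inner.

\begin{Proposition}\label{sign}
For every $Y\subset X$ there are $\chi\neq1$, $\kappa\in\{0,1\}$ and a function
$s:X\to\{0,1,-1\}$ such that
\begin{itemize}
\item[{\rm (1)}] $s$ is supported on inner ends, and on these it depends only
on the profile of radius $31\ell$;
\item[{\rm (2)}] $s$ is nonzero at no fewer than $(|Y|-12\ell)/72$ points
of $Y$;
\item[{\rm (3)}] $\epsilon^\kappa f_\chi s$ takes equal values at any two
$2\ell$-close points of the support of $s$.
\end{itemize}
\end{Proposition}
\pf For an inner interval $i$ let $C^L_a(i)$ be the set of profiles of radius
$L$ at the ends of the intervals $i-a,\dots,i+a$. We claim that
\begin{equation}\label{ratio}
|C^L_{3\ell}(i)|\leq6\,|C^L_\ell(i)|\quad
\mbox{for at least one }L\in\{24\ell,28\ell\}.
\end{equation}
The left-hand side is at most $2(6\ell+1)$. So (\ref{ratio}) holds with
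$L=28\ell$ if the left ends $i-\ell,\dots,i+\ell$ have distinct profiles of
that radius. Otherwise two of them, $x$ and $x+p$ with $0<p\leq2\ell$, have the
same profile. Then $g(y)g(y+p)$ is constant for $|y-x|\leq28\ell$. Hence $y$
and $y+p$ have the same profile of radius $24\ell$ whenever $|y-i|\leq3\ell$.
The profile at the right end of an interval is the mirror image of the profile
at its left end. Therefore $C^{24\ell}_{3\ell}(i)=C^{24\ell}_\ell(i)$, which
proves the claim.

Choose $L\in\{24\ell,28\ell\}$ and then a linear order on the profiles of
radius $L$, both uniformly at random. Let $w_i$ be the first element of
$C^L_{3\ell}(i)$. Call an inner interval $i$ {\em marked} if
$w_i\in C^L_\ell(i)$. By (\ref{ratio}) this has probability at least $1/12$.
Fix a choice for which at least $(|Y|-12\ell)/12$ points of $Y$ are ends of
marked intervals. To each profile of radius $L$ attach a pair $(\chi,\kappa)$
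given by Lemma \ref{cyclic}. There are six possible pairs. So for one of them,
at least $(|Y|-12\ell)/72$ points of $Y$ are ends of marked intervals $i$ for
which this pair is attached to $w_i$. Call such intervals {\em selected}, and
put $F:=\epsilon^\kappa f_\chi$.

If $x$ is an end of a selected interval $i$, take an end $y$ which is
$\ell$-close to $x$ and has profile $w_i$, and set
$$
s(x):=F(x)F(y).
$$
By Lemma \ref{cyclic} the choice of $y$ is irrelevant. Set $s:=0$ elsewhere.
Then (2) holds.

The ends $3\ell$-close to an inner end $x$ are $x+j$ and $-1-x-j$,
$|j|\leq3\ell$. For each such end $y$, the profile of radius $31\ell$ at $x$
determines the profile of radius $L$ at $y$, as well as $g(x)g(y)$ and
$\epsilon(x)\epsilon(y)$. This gives (1).

Finally, let $i,i'$ be selected and $|i-i'|\leq2\ell$. Then
$w_i\in C^L_\ell(i)\subset C^L_{3\ell}(i')$, and likewise
$w_{i'}\in C^L_{3\ell}(i)$. Hence $w_i=w_{i'}$. The corresponding ends $y,y'$
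are $4\ell$-close, so $F(y)=F(y')$ by Lemma \ref{cyclic}. Since
$F(x)s(x)=F(y)$, we obtain (3). \bx

\section{Proof of Theorem \ref{main}.}
{\bf 5.1. A Weighted Moment.} We show that slow growth of $h_m$ at one place
forces $h_{2m}$ to be large.

\begin{Proposition}\label{step}
Let $m\geq2$, $3m<M$, and let $h,e$ be as in (\ref{he}). If $\ell\geq1$ is an
integer with $h\geq2^{18}\ell e$, then $h_{2m}\geq\ell\theta m/2$.
\end{Proposition}
\pf Choose $Y\subset X$ with $|Y|=h$ such that the restriction $W\to\RR^Y$ is
bijective. Let $\chi,\kappa,s$ be given by Proposition \ref{sign}. The function
$s$ differs from a function of the profile at no more than $12\ell$ points. As
$e\geq2$, Proposition \ref{defects}(b) gives
$$
\delta(s)\leq96\cdot31\,\ell e+12\ell\leq2982\,\ell e .
$$
By Proposition \ref{defects}(a) and repeated use of (\ref{codim}), the space
$$
W':=\{u\in W\ :\ \tau u,\,Su,\,S^2u,\dots,S^\ell u\in W\}
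$$
has codimension at most $10e+12\ell e\leq22\ell e$ in $W$. Thus
$\{v\in W: sv\in W'\}$ has codimension at most $3004\,\ell e$. On the other
hand, by the choice of $Y$ the space $\{v\in W: sv=0\}$ has codimension at
least $(h-12\ell)/72>3004\,\ell e$. So there is $v\in W$ such that
$$
u:=sv\in W',\qquad u\neq0 .
$$

Divide the support of $u$ into {\em clusters}, the classes of the equivalence
relation generated by $2\ell$-closeness. Let $b$ be their number. We claim that
\begin{equation}\label{clusters}
b>\theta m .
\end{equation}
Indeed, let $P$ be a polynomial of degree at most $\theta m$. Then
$(\tau^{1-\kappa}u)\,v\,P(t)$ belongs to $\W_{3m}\subset\W_{M-1}$. Since
$\tau=\epsilon|\tau|$, identity (\ref{moment}) becomes
\begin{equation}\label{weighted}
\sum_{x\in X}(\epsilon^\kappa f_\chi s)(x)\;
|\tau(x)|^{1-\kappa}\,v(x)^2\,P(t(x))=0 .
\end{equation}
Only the support of $u$ contributes to this sum. By Proposition \ref{sign}(3)
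the sign $\epsilon^\kappa f_\chi s$ is constant on each cluster. Consecutive
clusters are separated by at least $2\ell$ whole intervals, so they lie in
disjoint closed segments of $[0,1]$. Hence some polynomial of degree at most
$b-1$ is nonzero on all clusters and has the sign $\epsilon^\kappa f_\chi s$ on
each of them. For this polynomial the sum (\ref{weighted}) is positive. This
proves (\ref{clusters}).

At least $b/2$ clusters contain a left end, or at least $b/2$ contain a right
end. Fix a kind of ends for which this holds, and represent these ends by
integers in $[0,n)$ or in $[-n,0)$, respectively. In each of these clusters $c$
let $x_c$ be the least end of the chosen kind. It is inner, so
$x_c-1,\dots,x_c-\ell$ are ends of the same kind, and they are $\ell$-close to
$x_c$. By minimality, $u$ vanishes at all of them.

Suppose that
$$
\sum_{j=0}^{k}P_j(t)\,S^ju=0,
$$
where $k\leq\ell$, the $P_j$ are polynomials and $P_k\neq0$. Evaluation at
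$x_c-k$ gives $P_k(t(x_c-k))\,u(x_c)=0$. The function $t$ is injective on the
ends of one kind, so $\deg P_k\geq b/2>\theta m/2$. Consequently the functions
$$
t^iS^ju,\qquad 0\leq i\leq\theta m/2,\quad 0\leq j\leq\ell,
$$
are linearly independent. They belong to $\W_{2m}$ because $u\in W'$, and their
number exceeds $\ell\theta m/2$. \bx

\sub{5.2. Quadratic Growth.}

\begin{Lm}\label{growth}
If $\mu$ is a power of $4$ and $3\mu<2M$, then $h_\mu\geq2^{-29}\theta\mu^2$.
\end{Lm}
\pf For $\mu\leq2^{24}$ this follows from (\ref{base}). Assume that it holds
for some $\mu\geq2^{24}$ with $6\mu<M$, and let us prove it for $4\mu$. This is
immediate if $h_{4\mu}\geq16h_\mu$. Suppose that $h_{4\mu}<16h_\mu$. By
(\ref{base}),
$$
\sum_{m=\mu+1}^{2\mu}(h_{m+1}-h_{m-2}+2)\leq3h_{2\mu+1}+2\mu
\leq4h_{4\mu}<64h_\mu .
$$
So for some $m\in(\mu,2\mu]$ the numbers (\ref{he}) satisfy $e<64h/\mu$.
Proposition \ref{step} applies with $\ell:=2^{-24}\mu$ and gives
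$$
h_{4\mu}\geq h_{2m}\geq2^{-25}\theta\mu^2=2^{-29}\theta(4\mu)^2 .\qquad\Box
$$

\sub{5.3. End of the Proof.} Let $q\geq1$ be arbitrary. For $M\leq4$ the
theorem follows from (\ref{linear}). Let $M\geq5$, and let $\mu$ be the largest
power of $4$ with $2\mu+3\leq M$. Then $\mu>(M-3)/8\geq M/20$.

Project $g$ to the Pauli group of the first qubit, and merge adjacent intervals
on which the projection is the same. The resulting sequence $\bar g$ has order
$(N,M)$, since its iterated integrals are among those of $g$. For the same
reason, its spaces $\K_m$ are contained in those of $g$. Denote its dimensions
by $\bar d_m$ and $\bar h_m$. By Lemma \ref{half},
$\bar h_\mu\leq2\bar d_{\mu+1}+2\leq4\bar d_{\mu+1}$. Hence, by Lemma
\ref{growth} and the inequality $\theta\geq N/(2M)$,
$$
d_{\mu+1}\geq\bar d_{\mu+1}\geq2^{-31}\theta\mu^2
\geq2^{-31}\,\frac{NM}{800}\geq2^{-41}NM .
$$
As $2(\mu+1)<M$, inequality (\ref{orth}) gives $n\geq2^{-41}\cdot4^qNM$. \bx

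\end{document}
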